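# A short proof that grandchildren-balanced trees can be maintained with constant amortised rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jugé showed that grandchildren-balanced search trees can be updated both bottom-up and top-down, with a constant amortised number of rotations except at extreme values of the parameters. We give a short proof that can be checked by hand. It uses one restructuring operation and one potential function. It also gives a stronger result: the amortised bound is an absolute constant on the whole parameter range, extreme values included.

## 1. Introduction

The *weight* $|v|$ of a node or subtree of a binary search tree is the number of nodes in that subtree plus one. Empty subtrees have weight 1 and count as children and grandchildren. Fix positive reals $\alpha,\beta$ with

$$1/\sqrt2\le\alpha<3/4,\qquad \beta\le\alpha^2,\qquad \alpha\le\beta(1+\beta).\tag{1}$$

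The last condition says that $\beta\ge\mathscr B(\alpha):=(\sqrt{1+4\alpha}-1)/2$, so (1) is exactly the domain $\mathcal D'$ of Jugé [6].

A node $v$ is *balanced* if its children weigh at most $\alpha|v|$ and its grandchildren weigh at most $\beta|v|$. A tree is *balanced*, or a $\mathsf{GCB}[\alpha,\beta]$-tree, if all its nodes are. An *update* is an insertion or a deletion. It is *redundant* if it inserts a present key or deletes an absent one.

### Previous results

The case $\beta=\alpha^2$ gives the weight-balanced trees of Nievergelt and Reingold [8]. For these, Blum and Mehlhorn [3] proved bottom-up updates correct and obtained a constant amortised number of rotations. Lai and Wood [7] gave a top-down algorithm that handles redundant updates when $3/4\le\alpha\le9/11$.

Jugé [6] introduced the grandchild condition. At the extreme point $\alpha=1/\sqrt2$, $\beta=\mathscr B(\alpha)$, it lowers the height bound for $N$ nodes from $2\log_2(N+1)$ to $1.8798\log_2(N+1)$. His main result has two parts.

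- Under (1), balanced trees can be updated both bottom-up and top-down.
- If also $\alpha>1/\sqrt2$ and $\beta>\mathscr B(\alpha)$, then $k$ updates from the empty tree use $O(k/\eta+k/\varepsilon)$ rotations. Here $\eta=\alpha-1/\sqrt2$ and $\varepsilon=\min\{\beta-\mathscr B(\alpha),\alpha^2-\beta\}$, except that $\varepsilon=1$ when $\beta=\alpha^2$.

His is the only proof I know. It uses four rotation lemmas, auxiliary parameters defined by radicals, and more than forty inequalities left to a computer algebra system.

### What is new

**Theorem 1.** *Assume (1). There are a bottom-up and a top-down update algorithm with the following properties. All constants are independent of $\alpha$ and $\beta$.*

1. *Given any balanced tree with $N$ nodes, each performs the update in worst-case time $O(\log(N+2))$ and returns a balanced tree.*
2. *The top-down algorithm does all its restructuring in one descent with bounded look-ahead. As in [6, 7], a redundant update needs a second descent, which only resets stored weights.*
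3. *Starting from a balanced tree with $N_0$ nodes, any sequence of updates, each by either algorithm, uses $O(N_0+m)$ rotations, where $m$ is the number of non-redundant insertions.*

This contains Jugé's guarantees, with different update routines. Part 3 removes the dependence on $\eta$ and $\varepsilon$. It also covers the extreme point, where the height bound is best and [6] gives no amortised bound. I have not optimised the constants.

Three things shorten the proof.

- **One operation.** We only ever rotate to the top the highest node whose rank lies in a central window. This removes most of the case analysis.
- **No safety margins after rotations.** The amortised analysis in [6] needs every rotated node to end up better balanced than required, which is where the radicals come from. We show instead that rebalancing decreases the product of all weights.
- **No separate top-down lemmas.** Both algorithms call the same subroutine. In [6], the rotation lemmas are proved a second time with additive error terms.

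**Credit.** Rotating a node to the root is the move of Allen and Munro [2]. Parts (b) and (c) of Lemma 2 are versions without margins of rotation lemmas in [3] and [6]. Preparing nodes on the way down to survive a unit change is the strategy of [6, 7]. The potential is that of Sleator and Tarjan [10]. Paying for rotations by a constant drop in it appears in the CB tree [1], and Gonnet [4] used path length in a similar role. All proofs below are self-contained.

## 2. Lifts

Put $\gamma=\beta/\alpha$ and $\kappa=1/(2-\alpha)$. Then

$$\alpha>0.707,\qquad\beta>0.478,\qquad \tfrac23<\gamma\le\alpha<\tfrac34<\kappa<\tfrac45 .$$

The bound on $\beta$ holds because $0.478\cdot1.478<0.707$. For $\gamma>2/3$, use $\alpha<3/4$ if $\beta\ge1/2$, and $\gamma\ge1/(1+\beta)$ otherwise.

The *share* of a child is its weight divided by its parent's weight. The *skew* of a node is the larger share of its two children. Since $\gamma\alpha=\beta$, we have:

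> $(\ast)$ A node of skew at most $\gamma$ is balanced if its non-empty children have skew at most $\alpha$.

A tree is *almost balanced* if its root has skew at most $5/6$ and both subtrees of the root are balanced.

Let $T$ be almost balanced with root skew $p$. For $\theta\in[2/3,\alpha]$ with $\theta<p$, we define an operation $\mathrm{Lift}(T,\theta)$. **When analysing a lift, we divide all weights by $|T|$.**

Place the $i$-th smallest node of $T$ at the point $i/|T|$. Each subtree then occupies a subinterval of $[0,1]$ whose length is its weight, and its root splits that interval between its two subtrees. Call $[1-\theta,\theta]$ the *window*. The root of $T$ lies outside it.

> $\mathrm{Lift}(T,\theta)$: Walk down from the root, always towards the window, until reaching a node $u$ in the window. Bring $u$ to the root by single rotations.

Every subtree entered by the walk contains the window in the interior of its interval, so it weighs more than $2\theta-1\ge1/3$. An empty subtree weighs at most $1/4$, since $p>2/3$ forces $T$ to have at least three nodes. Hence $u$ exists, and

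$$|u|>2\theta-1\ge\tfrac13.\tag{2}$$

Its depth $d$ is at most 4, because $\frac56(\frac34)^4<\frac13$. After the lift, the root $u$ has skew at most $\theta$.

Let $w_0,\dots,w_{d-1}$ be the former proper ancestors of $u$, from the top down. We call them the *displaced* nodes. A lift acts on each $w_i$ as follows.

- Its *outer* subtree, the one facing away from $u$, is unchanged. This subtree lies on one side of the window, so it weighs less than $1-\theta$.
- Its *inner* subtree shrinks to the keys strictly between $w_i$ and $u$. It keeps one of the two former subtrees of $u$ and loses the other.

All nodes other than $u$ and the $w_i$ keep their subtrees.

By symmetry, we always assume that the heavier child of the old root is the left one. Let $x,y$ be the weights of its left and right children, and let $z=1-p$. So $T$ has the shape $((x,y),z)$, with

$$x+y=p,\qquad p/4<x,y<3p/4\le5/8<\theta.\tag{3}$$

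The left child sits at the point $x$. Thus $d=1$ if $x\ge1-\theta$, and otherwise the walk turns right into the subtree of weight $y$.

The next lemma says that successive lifts improve the bound on skews along the chain $5/6\to\kappa\to\alpha\to\gamma$.

**Lemma 2.** *Let $T$ be almost balanced with root skew $p$.*

*(a) If $p>2/3$, then $\mathrm{Lift}(T,2/3)$ leaves the displaced nodes with skew at most $\kappa$.*

*(b) If $\alpha<p\le\kappa$, then $\mathrm{Lift}(T,\alpha)$ leaves them with skew at most $\alpha$.*

*(c) If $p\le\alpha$ and the root is not balanced, then $p>\gamma$, and $\mathrm{Lift}(T,\gamma)$ leaves them with skew at most $\gamma$.*

*Proof of (a) and (b).* By (2), each former subtree of $u$ weighs more than $(1-\alpha)(2\theta-1)$. So after the lift, the outer share of every displaced node is less than

$$\frac{1-\theta}{(1-\theta)+(1-\alpha)(2\theta-1)}.$$

This equals $\kappa$ when $\theta=2/3$, and it equals $1/(2\alpha)\le\alpha$ when $\theta=\alpha$.

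For $i\ge1$, the inner share of $w_i$ was at most $\alpha$ and has decreased. The node $w_0$ now weighs at most $\theta$, so its inner share is at most $1-z/\theta$. In (a) we have $z\ge1/6$, so this is at most $3/4<\kappa$. In (b) we have $z\ge1-\kappa=(1-\alpha)\kappa>(1-\alpha)\alpha$, so it is at most $\alpha$.

*Proof of (c).* Some grandchild weighs more than $\beta$. Its parent weighs more than $\beta/\alpha=\gamma$, so that parent is the heavier child and $p>\gamma$. Let $h=\min\{x,y\}$. Since $2/3<\gamma<p\le\alpha<3/4$,

$$\tfrac16<\tfrac p4<h<\alpha-\beta=\alpha(1-\gamma)<\tfrac14<z<\tfrac13.\tag{4}$$

If $x>\beta$, then $d=1$. The displaced node has children of weights $y=h$ and $z$, so its skew is below $2/3$ by (4).

Otherwise $y>\beta$ and $x=h<1-\gamma$, so the walk reaches the node of weight $y$. Let $y_1,y_2$ be the weights of its left and right children. These are grandchildren of a balanced node of weight $p$, so each weighs at most $\beta p$. Their sum exceeds $\beta$, so

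$$\beta z<y_i\le\beta p\qquad(i=1,2).$$

The node of weight $y$ lies in the window, because

$$y_2+z>\tfrac{1+\beta}4>\tfrac13>1-\gamma,\qquad x+y_1\ge(1-\beta)p>\left(1-\tfrac34\gamma\right)\gamma\ge1-\gamma .$$

The last inequality is equivalent to $(3\gamma-2)(2-\gamma)\ge0$. So $d=2$, and the displaced nodes have child weights $(x,y_1)$ and $(y_2,z)$.

A node has skew at most $\gamma$ exactly when each child weighs at least $s$ times the other, where $s=1/\gamma-1=(\alpha-\beta)/\beta$. The last condition of (1) says $s\le\beta$. For $c\in\{x,z\}$, (4) now gives

$$sc\le\beta z<y_i\qquad\text{and}\qquad sy_i\le(\alpha-\beta)p<p/4<c.\qquad\blacksquare$$

## 3. The rebalancing subroutine

Call a node $v$ *safe* if its children weigh at most $\frac7{10}|v|$ and its grandchildren weigh at most $\frac7{15}|v|$. Safe nodes are balanced. The constants are chosen so that $\frac7{15}=\frac23\cdot\frac7{10}$.

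Applying a procedure at a node means applying it to that node's subtree.

> $\mathrm{Repair}(T)$:
> 1. If the root has skew greater than $\alpha$, do $\mathrm{Lift}(T,\alpha)$ and then Repair at $w_{d-1},\dots,w_0$, in this order.
> 2. If the current root is not balanced, do $\mathrm{Lift}(T,\gamma)$.
>
> $\mathrm{Centre}(T)$: If the root is not safe and has skew greater than $2/3$, do $\mathrm{Lift}(T,2/3)$ and then Repair at $w_{d-1},\dots,w_0$, in this order.

On an empty tree, Centre does nothing.

**Lemma 3.** *Centre turns an almost balanced tree into a balanced tree, using at most 25 lifts. Each lift is applied to an almost balanced subtree whose root is not safe. Afterwards, either the root has skew at most $2/3$, or the tree is unchanged and its root is safe.*

*Proof.* First consider Repair on an almost balanced tree with root skew $p\le\alpha$. Only line 2 can act. If it does not, the tree is already balanced. If it does, the new root and the displaced nodes have skew at most $\gamma$ by Lemma 2(c). All other nodes keep their subtrees, so the tree is balanced by $(\ast)$.

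Next consider Repair when $\alpha<p\le\kappa$. By Lemma 2(b), the displaced nodes have skew at most $\alpha$. They are repaired descendants first, and work below a node does not change its skew. So each has balanced subtrees when its turn comes, and the first case applies to it. The first case then applies to the root in line 2. In all, Repair makes at most $1+4+1=6$ lifts.

Finally consider Centre. If it does nothing, the root is safe or has skew at most $2/3$, and is balanced in either case. Otherwise, Lemma 2(a) and the two cases above show that the repairs balance both subtrees of the new root. That root has skew at most $2/3$, so it is balanced by $(\ast)$. There are at most $1+4\cdot6=25$ lifts.

Repair lifts only at unbalanced roots, and Centre only at unsafe ones. $\blacksquare$

Thus Centre makes at most 100 rotations and inspects a bounded number of nodes at the top of its subtree.

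## 4. The update algorithms

We now prove parts 1 and 2 of Theorem 1. Each node stores its key and its weight.

As usual [5, 6], a non-redundant update changes the shape of the tree by adding or removing one leaf. To see this, follow the *search path* of the key $k$ down to an empty subtree, going left at keys greater than $k$ and right otherwise. This path meets $k$ if $k$ is present. An insertion replaces the empty subtree by a leaf.

For a deletion, the last node $b$ of the path holds $k$ or its successor. Copy its key into the node holding $k$. Since $b$ has an empty child and skew below $3/4$, we have $|b|\le3$. If $b$ is a leaf, remove it. Otherwise its only non-empty child is a leaf: move that leaf's key into $b$ and remove the leaf.

### Bottom-up

> If the update is redundant, do nothing. Otherwise add or remove the leaf. Then visit its proper ancestors from the bottom up, adjusting the stored weight and calling Centre at each.

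Before the update, the weights $a,a'$ of any two siblings are integers with $a\le3a'-1$. If $a$ grows by one, then $a+1\le3a'$. If $a'$ shrinks by one, then $a'\ge2$, so $a\le5(a'-1)$. Hence every ancestor has skew at most $5/6$ after the leaf changes.

By induction and Lemma 3, each ancestor's subtree is almost balanced when its turn comes, and balanced afterwards. There are $O(\log(N+2))$ ancestors, since weights along a path decrease geometrically.

### Top-down

> 1. Call Centre on the whole tree, and let $v$ be the resulting root.
> 2. While $|v|>150$: call Centre on **both** subtrees of $v$, then replace $v$ by its child on the search path.
> 3. Finish the update in the subtree of $v$ with the bottom-up algorithm.

Step 3 works on a subtree of bounded size, so the look-ahead is bounded. Call the nodes left behind in step 2 *passed*. They never move again. As in [6], a deletion keeps a pointer to the node holding $k$ if that node is passed.

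We adjust the stored weight of a node by $\pm1$ as we pass it, and do not read it again during the descent. If the update proves redundant, a second descent undoes these adjustments. The argument below concerns true weights.

*Every passed node is safe at the end of step 2.* When the loop reaches $v$, its subtree is an output of Centre, and hence is balanced. Lemma 3 leaves two cases.

- The skew of $v$ is at most $2/3$. After the two calls, both children have skew at most $7/10$. So the grandchildren weigh at most $\frac7{10}\cdot\frac23|v|$, and $v$ is safe.
- The node $v$ is safe. Each of the two calls either changes nothing or leaves a child of skew at most $2/3$. The children of such a child weigh at most $\frac23\cdot\frac7{10}|v|$, so $v$ stays safe.

Later iterations restructure only inside the subtrees of the grandchildren of $v$, whose weights they preserve. This proves the claim. In particular, the whole tree is balanced at the end of step 2, and the loop runs $O(\log(N+2))$ times.

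*Step 3 preserves balance.* It leaves its own subtree balanced, so only the passed nodes need checking. Adding or removing a leaf raises the ratio of a descendant's weight to a passed node's weight by at most $1/150$. Passed nodes therefore stay balanced, because

$$\tfrac7{10}+\tfrac1{150}<0.707<\alpha,\qquad\tfrac7{15}+\tfrac1{150}<0.478<\beta .$$

Among the calls to Centre in step 3, only the last can affect the balance of a passed node, namely the parent $v'$ of $v$. If that call changes anything, it leaves a root of skew at most $2/3$. The new grandchildren of $v'$ then weigh at most $\frac23\alpha|v'|<\beta|v'|$. This proves parts 1 and 2. $\blacksquare$

## 5. Counting rotations

Let $\Phi=\sum_v\ln|v|\ge0$, where the sum is over all nodes and the weights are unscaled.

**Lemma 4.** *A lift of an almost balanced subtree whose root is not safe does not increase $\Phi$. If $\theta=2/3$, it decreases $\Phi$ by more than $1/40$.*

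*Proof.* We use the notation of Section 2, with primes for new weights. The lift multiplies the product of all weights by

$$\rho=\frac{|w_0|'\,|w_1|'\cdots|w_{d-1}|'}{|w_1|\cdots|w_{d-1}|\,|u|}.$$

This ratio is unaffected by scaling. It suffices to show that $\rho<1$ always, and that $\rho<39/40$ when $\theta=2/3$. Recall that $p>2/3$. Since the root is not safe, $p>7/10$ or $\max\{x,y\}>7/15$.

*Case $d=1$.* Here $\rho=(1-x)/p\le\theta/p<1$. Suppose $\theta=2/3$. If $p>7/10$, then $\rho<20/21$. Otherwise $y\le\frac7{10}-\frac13<\frac7{15}$, so $x>7/15$ and $\rho<4/5$.

In the remaining cases $x<1/3$, and $w_0,w_1$ become the two children of $u$. Their new weights sum to 1, so $|w_0|'\,|w_1|'\le1/4$.

*Case $d=2$.* Here $\rho\le1/(4py)$. If $p>7/10$, then $y>11/30$ and $\rho<75/77$. Otherwise $y>7/15$ and $\rho<45/56$.

*Case $d\ge3$.* By (2), $4p|u|>8/9$. The node $w_2$ had weight $y<5/8$ and loses a subtree of $u$, which weighs more than $|u|/4>1/12$. Hence $|w_2|'/|w_2|<13/15$. Any further displaced node also shrinks, so $\rho<\frac98\cdot\frac{13}{15}=\frac{39}{40}$. $\blacksquare$

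*Proof of part 3 of Theorem 1.* By Lemmas 3 and 4, a call to Centre that changes the tree makes at most 100 rotations and lowers $\Phi$ by more than $1/40$.

Removing a leaf lowers $\Phi$. In both algorithms, the tree is balanced just before a leaf is added. So the $j$-th ancestor of the empty subtree being replaced weighs at least $(4/3)^j$. Since $\ln(1+1/w)\le1/w$, adding the leaf raises $\Phi$ by at most $\sum_{j\ge0}(3/4)^j=4$, where the term $j=0$ accounts for the leaf itself.

In the initial tree, a node $v$ with children $v_1,v_2$ satisfies $|v|^2\le\frac{16}3|v_1||v_2|$. Taking logarithms and summing gives $2\Phi\le N_0\ln\frac{16}3+\Phi$, so initially $\Phi\le2N_0$.

Since $\Phi$ is never negative, the total number of rotations is at most $100\cdot40\cdot(2N_0+4m)$. $\blacksquare$

## Appendix. Height and path length

For completeness, we include the two static bounds of [6]. They are not used above. The arguments are condensed from Jugé's, the second of which adapts [9].

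Let $H$ be the binary entropy function and $\Delta=(H(\alpha)+\alpha H(\gamma))/(1+\alpha)$.

**Proposition 5 (Jugé).** *A non-empty balanced tree of weight $W=N+1$ has height at most $-2\log_\beta W$ and external path length at most $W\log_2W/\Delta$.*

*Proof.* A node $v$ at depth $h$ satisfies $2\le|v|\le\beta^{(h-1)/2}W$. Since $2\sqrt\beta\ge1$, this gives $W\ge\beta^{-h/2}$, which is the height bound.

The external path length is $\sum_v|v|$. If $p_v$ is the skew of $v$, telescoping gives $W\log_2W=\sum_v|v|H(p_v)$. So we must show that $\sum_v|v|(H(p_v)-\Delta)\ge0$. Note that $H$ decreases on $[1/2,1]$, so

$$\Delta\le\tfrac12\big(H(\alpha)+H(\gamma)\big)\le H(\gamma).$$

Going down from the root, pair each still unpaired node of skew greater than $\gamma$ with its heavier child. Nodes left unpaired contribute non-negative terms.

Consider a pair whose upper node $v$ has skew $p\in(\gamma,\alpha]$. The lower node has skew at most $\beta/p$, so the pair contributes at least $|v|\big(f(p)-(1+p)\Delta\big)$, where $f(p)=H(p)+pH(\beta/p)$. The function $f$ is the entropy of the distribution $(\beta,p-\beta,1-p)$, so it is concave. It therefore suffices to check the endpoints:

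$$f(\alpha)=(1+\alpha)\Delta,\qquad f(\gamma)=H(\gamma)+\gamma H(\alpha)\ge\tfrac{1+\gamma}2\big(H(\alpha)+H(\gamma)\big)\ge(1+\gamma)\Delta.\qquad\blacksquare$$
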